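\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\Scal{{\mathfrak S}}
\def\pf{{\mathfrak p}}
\def\mf{{\mathfrak m}}
\def\df{{\mathfrak d}}
\def\lf{{\mathfrak l}}
\def\ssm{\smallsetminus}
\def\pt{{\scriptscriptstyle\bullet}}
\newcommand\ad{\operatorname{ad}}
\newcommand\End{\operatorname{End}}
\newcommand\GL{\operatorname{GL}}
\newcommand\GSp{\operatorname{GSp}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\Mod{\operatorname{Mod}}
\newcommand\sign{\operatorname{sign}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\sym{\operatorname{Sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
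\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Torelli action and Hodge splitting]{Torelli group action and Hodge splitting for the configuration spaces of an arbitrary curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the $\Scal_n$-isotypic parts of the rational cohomology of the $n$-point configuration space of a closed surface of genus $\ge 2$ on which the Torelli group or the Johnson kernel acts nontrivially. For every complex structure we also decide which of these parts split as mixed Hodge structures. For $n\ge 3$ unordered points there is a splitting over $\QQ$ precisely when the Ceresa class is torsion. For $n\ge 4$ ordered points there is never one, not even over $\RR$.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a closed connected oriented surface of genus $g\ge 2$ and let $F_n(X)\subset X^n$ be the complement of the diagonals. The cohomology $H^\pt(F_n(X))$ carries commuting actions of the symmetric group $\Scal_n$ and the mapping class group $\Mod(X)$ (\footnote{Coefficients are rational if none are indicated.}). A complex structure turns $X$ into a projective curve $C$ and puts a mixed Hodge structure on this cohomology. We say that a mixed Hodge structure \emph{splits} over $\QQ$ or $\RR$ if over that field it is a direct sum of pure ones.

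Looijenga \cite{looijenga} proved that for $g\ge 3$ the Torelli group acts nontrivially on $H^3(F_3(X))^{\Scal_3}$, and concluded that for general $C$ this mixed Hodge structure does not split over $\QQ$. A monodromy argument of this kind gives no information about a given curve. We settle the splitting question for every curve, every $n$ and every irreducible representation of $\Scal_n$.

For a partition $\lambda$ of $n$ and a representation $G$ of $\Scal_n$, let $G_\lambda$ be the multiplicity space of the irreducible representation indexed by $\lambda$. Here $(n)$ is the trivial and $(1^n)$ the sign representation. The \emph{Johnson kernel} is the subgroup of the Torelli group generated by the Dehn twists about separating curves; the two groups coincide only for $g=2$. The \emph{Ceresa class} of $C$ is the Abel--Jacobi invariant of the cycle $C-C^-$ on the jacobian, taken in the intermediate jacobian of $\wedge^3H_1(C)/H_1(C)$. It vanishes for hyperelliptic curves and has infinite order for a very general curve of genus $\ge 3$.

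\begin{theorem}\label{thm:main}
Let $g\ge 2$, let $\lambda$ be a partition of $n$ and put $G=H^\pt(F_n(X))_\lambda$.
\begin{enumerate}
\item[(a)] If $\lambda=(1^n)$ or $(2,1^{n-2})$, then the Torelli group acts trivially on $G$. For every $C$, the degree $k$ part of $G$ is pure of weight $k$.
\item[(b)] If $\lambda=(n)$ with $n\ge 3$, or $\lambda=(n-1,1)$ with $n\ge 4$, then the kernel of the action of the Torelli group on $G$ is the Johnson kernel. For every $C$, $G$ splits over $\RR$, and it splits over $\QQ$ if and only if the Ceresa class of $C$ is torsion.
\item[(c)] For all other $\lambda$, the Johnson kernel acts nontrivially on $G$, and there is no $C$ for which $G$ splits over $\RR$.
\end{enumerate}
If instead $G=H^k(F_n(X))$ with $k\le n$, then the conclusions of {\rm (a)}, {\rm (b)}, {\rm (c)} hold for $k\le 2$, $k=3$, $k\ge 4$ respectively.
\end{theorem}

This answers the question for every quotient of $F_n(C)$ by a subgroup of $\Scal_n$. The two extreme cases read as follows.

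\begin{corollary}\label{cor:main}
Let $C$ be a compact Riemann surface of genus $\ge 2$. The cohomology of $F_n(C)/\Scal_n$ splits over $\QQ$ if and only if $n\le 2$ or the Ceresa class is torsion. The cohomology of $F_n(C)$ splits over $\QQ$ if and only if either $n\le 2$, or $n=3$ and the Ceresa class is torsion. The latter cohomology splits over $\RR$ if and only if $n\le 3$.
\end{corollary}

The obstruction in case (c) is the Dirichlet energy of a nonconstant function on $C$, which is why it never vanishes. We do not treat every degree separately within each isotypic part, nor the top group $H^{n+1}(F_n(C))$ on its own.

Most of the work that followed \cite{looijenga} is about kernels of the action. Building on Moriyama \cite{moriyama}, Bianchi--Miller--Wilson \cite{bmw}, Looijenga--Stavrou \cite{ls} and Stavrou \cite{stavrou2} compare these with the Johnson filtration. Stavrou \cite{stavrou1} shows that the Johnson kernel acts trivially for unordered configurations on a surface with one boundary component. Bianchi and Stavrou \cite{bs} show, among other things, that it acts nontrivially on $H^4(F_4(X))$ when $g\ge 3$. Dupont and Hain \cite{dh} prove that $\Mod(X)$ acts faithfully on $\oplus_nH^n(F_n(X))$ for $g\ge 2$. This refutes the conjecture of \cite{bs} that in genus $2$ the Torelli group always acts trivially; by our theorem, rationally the first failure is at $n=4$. So the mere nontriviality of the action is known. What we add is the classification by $\lambda$ and the statements about individual curves.

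The idea that the vanishing of the Ceresa cycle should produce a splitting is due to Petersen and Tommasi \cite{pt}, and (b) confirms it in the cases listed there. Their preprint asserts more (Theorem 1.8 and Corollary 1.10): that $H^\pt(F_n(C))$ splits for all $n$ if $C$ is hyperelliptic, and that the hyperelliptic Torelli group acts trivially on it. For $n\ge 4$ both assertions contradict (c). The second also contradicts \cite{bs}, as that group contains a conjugate of every separating twist. Remark \ref{rem:direct} gives an elementary check.

The complex we use is due to Getzler \cite{getzler} and Petersen \cite{petersen}; for a wedge of circles it is studied in \cite{tw} and \cite{gh}. Our obstruction is an integral of the kind that occurs in Goncharov's Hodge correlators \cite{goncharov} and in the Kawazumi--Zhang invariant (see \cite{kawazumi}). It is closely related to the nonzero ABC-Massey products that Placini, Stelzig and Zoller \cite{psz} found on every curve of genus $\ge 2$.

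\section{Configuration spaces of a surface and the Johnson kernel}

Fix $x\in X$ and put $\pi=\pi_1(X,x)$, $V=H_1(X)$ and $H=H^\pt(X)$. Let $a_1,b_1,\dots,a_g,b_g$ denote standard generators of $\pi$, as well as their classes in $V$. We write $\Lie(-)$ for a free Lie algebra, and let $\pf=\oplus_{i\ge1}\pf_i$ be the quotient of $\Lie(V)$ by the ideal generated by $\sum_i[a_i,b_i]$.

We recall some standard facts (\cite{sullivan}, \cite[\S5]{hain97}). The Malcev Lie algebra $\mf$ of $\pi$ is isomorphic to the completion $\hat\pf$ by an isomorphism that induces the identity on $V$. We fix one and identify the two. The Chevalley--Eilenberg algebra $M=\wedge^\pt(\oplus_i\pf_i^\vee)$ is the minimal model of $X$, and its quasi-isomorphism to the algebra of Sullivan forms is $\Mod(X,x)$-equivariant up to homotopy. If we give $\pf_i^\vee$ and $H^i$ \emph{weight} $i$, then the projection $M\to H$ is a surjective quasi-isomorphism that preserves weights.

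Let $\df_i$ be the space of derivations of $\pf$ that raise the degree by $i$, and let $U_i=\exp(\prod_{j\ge i}\df_j)$ for $i\ge 1$. The Torelli group of $(X,x)$ acts on $\mf$ through $U_1$, and separating twists act through $U_2$. We have $\df_1\cong\wedge^3V$. Its quotient by the inner derivations,
\[
\Lambda:=\df_1/V,
\]
is zero for $g=2$ and is an irreducible representation of $\Sp(V)$ for $g\ge 3$. By Johnson \cite{johnson1,johnson2}, the Torelli group of $X$ maps onto a lattice in $\Lambda$, with the Johnson kernel as kernel.

Let $E$ be an auxiliary finite dimensional vector space and put $L=\Lie(E)=\oplus_{i\ge1}L_i$. For a commutative differential graded algebra $R$, possibly without unit, let
\[
K(R,L)=\oplus_m\sym^m\big((R\otimes L)[1]\big)
\]
be the Chevalley--Eilenberg chain coalgebra of $R\otimes L$. It is graded so that an element of $\sym^m$ of total $R$-degree $p$ has cohomological degree $p-m$. Let $K_n(R,L)$ be the part of degree $n$ in $E$. Filtering by $m$ shows that $K(-,L)$ preserves quasi-isomorphisms. Hence homotopic maps of algebras induce the same map on its cohomology.

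\begin{proposition}[Getzler \cite{getzler}, Petersen \cite{petersen}]\label{prop:model}
If $R$ is the algebra of Sullivan forms on $X$, then there is a natural isomorphism
\begin{equation}\label{eq:model}
H^jK_n(R,L)\cong\big(H_c^{n+j}(F_n(X))\otimes\sign\big)\otimes_{\Scal_n}E^{\otimes n}.
\end{equation}
The same holds, compatibly, for $X\ssm\{x\}$ and the ideal of forms that restrict to zero on $x$.
\end{proposition}

This comes from a resolution of the extension by zero of $\QQ_{F_n(X)}$ to $X^n$. Its term of degree $n-m$ is a sum of constant sheaves on the partial diagonals isomorphic to $X^m$, and accounts for $\sym^m$. If $\dim E\ge n$, then $H_c^{n+j}(F_n(X))_\lambda$ is the multiplicity space in \eqref{eq:model} of the Schur module of $\GL(E)$ indexed by the \emph{transpose} of $\lambda$. Being an identity of Schur functors, \eqref{eq:model} stays valid if we declare $E$ to be odd for the sign rule.

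We may replace $R$ by $M$. It follows that the action of $\Mod(X,x)$ on $H_c^\pt(F_n(X))$ extends to an algebraic action of the automorphism group of $\hat\pf$ which commutes with $\Scal_n$. In particular $H_c^\pt(F_n(X))$ is graded by weight, $\GSp(V)$ acts on it, and $\df_i$ lowers the weight by $i$. So if $D\in\df_i$ acts nontrivially on a submodule, then so does every element of $U_i$ with leading term $D$. Inner derivations act as zero by Cartan's homotopy formula.

\subsection*{Where the action is trivial}
We first deal with the four exceptional families of partitions.

\begin{proposition}\label{prop:trivial}
If $\lambda=(1^n)$ or $(2,1^{n-2})$, then $H_c^j(F_n(X))_\lambda$ is concentrated in weight $j$. If $\lambda=(n)$ or $(n-1,1)$, then $U_2$ acts trivially on $H_c^\pt(F_n(X))_\lambda$.
\end{proposition}
\begin{proof}
Let $E$ have a basis $y,z$. In the first case we take $E$ even and put $e=1$; in the second we take $E$ odd and put $e=2$. The part of \eqref{eq:model} that is linear in $z$ is the space of $\Scal_{n-1}$-anti-invariants, resp.\ $\Scal_{n-1}$-invariants, of $H_c^{n+j}(F_n(X))$. This is the sum of the multiplicity spaces in question.

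The subalgebra $\lf=\Lie(y)$ is $\QQ y$, resp.\ $\QQ y\oplus\QQ y^2$. In both cases $y^e$ is even and central in $\lf$. The part of $L$ that is linear in $z$ is the free module $\QQ[y]z$ over the enveloping algebra $\QQ[y]$ of $\lf$. So up to a shift, the $z$-linear part of $K(M,L)$ computes the homology of $M\otimes\lf$ with coefficients in $M\otimes\QQ[y]z$. Multiplication by $y^e$ is injective on these coefficients. It is zero on homology by Cartan's formula, because it is the action of the closed central element $1\otimes y^e$. The homology therefore embeds in the homology with coefficients in $M\otimes(\QQ[y]/(y^e))z$. That is the $z$-linear part of $H^\pt K(M,\bar L)$, where $\bar L=L/L_{>e}$, and so it suffices to prove our assertions for $K(M,\bar L)$.

If $e=1$, then $\bar L$ is abelian and $H^\pt K_n(M,\bar L)=\sym^n((H\otimes E)[1])$. In degree $j-n$ this has weight $j$, as asserted.

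Now let $e=2$. The kernel of $M\to H$ is acyclic. So we can choose a linear section $\sigma:H\to M$ by cocycles and a graded symmetric map $\sigma_2:H\otimes H\to\ker(M\to H)$, both preserving weights, such that $d\sigma_2(\alpha,\beta)=\sigma(\alpha\beta)-\sigma(\alpha)\sigma(\beta)$. With the usual signs, $\sigma\otimes 1$ and $\sigma_2\otimes[\ ,\ ]$ form an $L_\infty$-morphism from $H\otimes\bar L$ to $M\otimes\bar L$: the equations with three or more arguments are empty, as $\bar L$ vanishes in degrees $\ge 3$. In other words, the quasi-isomorphism $q:K(M,\bar L)\to K(H,\bar L)$ has a section $\iota$ that is a map of differential graded coalgebras.

Let $D\in\df_i$. Since $q\iota=1$, the map $qD\iota$ is a coderivation of $K(H,\bar L)$. It is therefore determined by its components $\sym^m\to\sym^1$. Such a component has cohomological degree zero, and so it lowers the $H$-degree by $m-1$. It also lowers the weight by $i$. On $H$ weight and degree agree, so only $m=i+1$ can occur. If $i\ge 2$, this component takes values in the part of $H\otimes\bar L$ of degree $\ge 3$ in $E$, which is zero. Hence $qD\iota=0$, and $D$ is zero on cohomology.
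\end{proof}

\begin{lemma}\label{lemma:low}
For $k\le 2$ the space $H_c^{2n-k}(F_n(X))$ has weight $2n-k$. For $k=3$ only the weights $2n-3$ and $2n-4$ can occur, so that $U_2$ acts trivially on it.
\end{lemma}
\begin{proof}
Take $E$ even of dimension $\ge n$. The graded dual of $K(H,L)$ is the free graded commutative algebra on the coordinates of $L$-valued variables $Y$, $A_i$, $B_i$, $Z$. These belong to $1\in H^0$, to a symplectic basis of $H^1$ and to the orientation class respectively. Up to signs,
\[
\textstyle dZ=[Y,Z]+\sum_i[A_i,B_i],\qquad dA_i=[Y,A_i],\qquad dB_i=[Y,B_i].
\]
Consider a monomial of degree $n$ in $E^\vee$ with $n-q$ factors. Let $c$ be its degree in the $A_i,B_i$ plus twice its degree in $Y$. It contributes to $k=q+c$ and to the weight $2n-k-q$. So it suffices to show that a nonzero homogeneous cocycle $\Phi$ with $c\le 1$ has $q=0$.

Decomposing under a maximal torus of $\Sp(V)$, we may assume that $\Phi$ involves only $Z$ and one other variable, say $A_1$. The terms of $d\Phi$ that contain $A_2$ give $\sum_j[A_2,B_2]_j\,\partial\Phi/\partial Z_j=0$, where $j$ runs over a homogeneous basis of $[L,L]$. The functions $[A_2,B_2]_j$ are linearly independent, so $\Phi$ involves only the $E$-component of $Z$. That component is closed. Now $d\Phi=0$ reads $\sum_j[Y,A_1]_j\,\partial\Phi/\partial A_{1,j}=0$, and so $\Phi$ also involves only the $E$-component of $A_1$. This means that $q=0$.
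\end{proof}

\subsection*{Detecting a nontrivial action}
Let $N_k\subset H_c^k(F_k(X))$ be the image of $H_c^k(F_k(X\ssm\{x\}))$. Under \eqref{eq:model} it corresponds to the image of $H^0K_k(M^{\ge1},L)$, and so it is stable under the automorphisms of $\hat\pf$. The next lemma lets us pass from $k$ points to $n$ points.

\begin{lemma}\label{lemma:pieri}
Let $\nu$ be a partition of $k$, and let the partition $\lambda$ of $n$ be obtained from $\nu$ by adding boxes, no two in the same column. Then $(N_k)_\nu$ is a subquotient of $H_c^{2n-k}(F_n(X))_\lambda$ as a representation of $\Mod(X,x)$. Given a complex structure, it is up to a Tate twist also a subquotient as a mixed Hodge structure.
\end{lemma}
\begin{proof}
Poincar\'e duality identifies $H_c^{2n-k}(F_n(X))$ with $H_k(F_n(X))$, and $N_k$ with the image of $H_k(F_k(X\ssm\{x\}))$. The forgetful maps define
\[
H_k(F_n(X))\to\oplus_IH_k(F_I(X)),
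\]
where $I$ runs over the $k$-element subsets of $\{1,\dots,n\}$. This map respects all the structures involved. We claim that its image contains $\oplus_IN_I$.

A class in $N_I$ is represented by a cycle in $F_I(X')$, where $X'$ is the complement of a closed disk around $x$. Lift it to $F_n(X)$ by putting the other $n-k$ points at fixed positions in the disk. For $J\ne I$, the image of the lift in $H_k(F_J(X))$ comes from $H_k(F_{I\cap J}(X'))$. This group is zero, because $F_{I\cap J}(X')$ is an iterated fiber bundle of fewer than $k$ open surfaces. This proves the claim. As $\oplus_IN_I$ is induced from the representation $N_k\otimes 1$ of $\Scal_k\times\Scal_{n-k}$, the lemma follows from Pieri's rule.
\end{proof}

For the rest of this subsection we work over $\CC$, and $E$ is even and of large dimension. A homomorphism $\rho:\pf\to\hat L$ is a Maurer--Cartan element of $M^1\hat\otimes\hat L$. Hence $\sum_m\rho^m/m!$ is a cycle of degree zero in the completion of $K(M^{\ge1},L)$. Its part of degree $k$ in $E$ is a finite sum and defines a class
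\[
[\rho]_k\in(N_k\otimes\sign)\otimes_{\Scal_k}E^{\otimes k}.
\]
The assignment $\rho\mapsto[\rho]_k$ is equivariant for the automorphisms of $\hat\pf$.

We test these classes with invariant polynomials. Evaluation at $v_1,\dots,v_l\in V_\CC$ defines a map from $M$ to the algebra $R=\CC\oplus\CC^l[-1]$ with zero differential. Now $H^0K(R,L)$ is the space of coinvariants $(\sym L^{\oplus l})_L$. So an $L$-invariant polynomial $P$ on $L^{\oplus l}$ of degree $k$ in $E^\vee$ defines a linear form on $H^0K_k(M,L)$. This form depends $\GL(E)$-equivariantly on $P$, and its value on $[\rho]_k$ is $P(\rho v_1,\dots,\rho v_l)$.

Fix a Borel subgroup of $\GL(E)$. We say that $P\neq0$ has \emph{type} $\nu$ if it is a highest weight vector for the Schur module of $E^\vee$ indexed by the transpose of $\nu$. The associated linear form then only sees $(N_k)_\nu$. Hence for $P$ of type $\nu$ and $D\in\df_i\otimes\CC$,
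\begin{equation}\label{eq:test}
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}P(\rho e^{\varepsilon D}v_1,\dots,\rho e^{\varepsilon D}v_l)\ne0
\quad\Longrightarrow\quad D\ne 0\text{ on }(N_k)_\nu .
\end{equation}
Highest weights add under multiplication. So the type of a product is obtained by collecting the parts of the types of its factors.

\begin{lemma}\label{lemma:invariants}
\begin{enumerate}
\item[(i)] For every $m\ge1$ there is an invariant polynomial $Q_m$ on $L^{\oplus2}$ of type $(m)$.
\item[(ii)] There are invariant symmetric bilinear forms on $L$ of type $(3)$, of type $(3,1,1)$ and of type $(c,c)$ for every $c\ge2$.
\item[(iii)] If $f\neq0$ is an invariant symmetric bilinear form on $L$, homogeneous of degree $\ge4$ in $E^\vee$, then the polynomial $f([S,T],[S,T])$ in $S,T\in L$ is nonzero.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Denote by $S_1\in E$ and $S_2\in L_2=\wedge^2E$ the first two components of $S\in L$. The adjoint action leaves $S_1$ fixed and changes $S_2$ by an element of $E\wedge S_1$. So
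\[
S_1\wedge S_2^{\wedge j}\quad(m=2j+1),\qquad T_1\wedge S_1\wedge S_2^{\wedge j}\quad(m=2j+2)
\]
are nonzero $L$-invariant maps $L^{\oplus2}\to\wedge^mE$, and they are $\GL(E)$-equivariant. We take for $Q_m$ the highest weight coordinate.

(ii) We must find the transposed partitions in the Schur functor $E\mapsto(\sym^2L)_L$. Let $e_1,e_2,\dots$ be a basis of $E$ and consider the classes of $e_1\cdot[e_2,e_3]$ and $e_2\cdot(\ad e_1)^3e_3$. Multiplication in the tensor algebra takes them to nonzero combinations of cyclic words, so they are nonzero. By invariance and symmetry they are killed by the derivations $e_2\mapsto e_1$ and $e_3\mapsto e_2$. They are therefore highest weight vectors, of weights $(1,1,1)$ and $(3,1,1)$. This gives the first two types.

For the type $(c,c)$ we may evaluate our Schur functor on an odd space $E$ of dimension $2$. We then need a nonzero $\SL(E)$-invariant linear form on the degree $2c$ part of $(\sym^2L)_L$. Regard $E$ as the odd part of the Lie superalgebra $\mathfrak{osp}(1|2)=\mathfrak{sl}(E)\oplus E$. The resulting map $L\to\mathfrak{osp}(1|2)$ is $\SL(E)$-equivariant and takes $L_2$ onto $\mathfrak{sl}(E)$. As $\mathfrak{sl}(E)$ is perfect, it also takes $L_{2c-2}$ onto $\mathfrak{sl}(E)$. The invariant form of $\mathfrak{osp}(1|2)$ is nondegenerate on $\mathfrak{sl}(E)$. So its pull-back is nonzero on $L_2\times L_{2c-2}$, and the degree $2c$ part of this pull-back will do.

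(iii) The tensor $f([u_1,u_2],[u_3,u_4])$ has the symmetries of a curvature tensor; the Bianchi identity follows from the Jacobi identity. If all its sectional values $f([S,T],[S,T])$ vanish, then it is zero, so that $f$ vanishes on $[L,L]\times[L,L]$. By invariance, $f$ is determined by its values $f(e,[u,v])$ with $e\in E$ and $u,v$ homogeneous of total degree $\ge3$. We may assume that $v\in[L,L]$, and then $f(e,[u,v])=f([e,u],v)=0$. So $f=0$, a contradiction.
\end{proof}

Call $D\in\df_2\otimes\CC$ \emph{essential} if there exist a graded surjection $r:\pf_\CC\to\Lie(s,t)$ and $b\in V_\CC$ such that $r(b)=0$ and $r(Db)$ is a nonzero multiple of $[t,[s,t]]$. The first part of the next proposition is in substance Looijenga's theorem.

\begin{proposition}\label{prop:detect}
The map $\Lambda\to\End((N_3)_{(3)})$ is injective. An essential derivation acts nontrivially on $(N_k)_\nu$ whenever $\nu$ has two equal parts $\ge2$, or has $3,1,1$ among its parts.
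\end{proposition}
\begin{proof}
For the first assertion we may assume $g\ge3$, and since $\Lambda$ is irreducible it suffices to show that the map is nonzero. Let $D\in\df_1$ send $b_1,b_2,b_3$ to $[a_2,a_3]$, $[a_3,a_1]$, $[a_1,a_2]$ and the other basis vectors to zero. Let $\rho$ kill all the $b_i$; the $\rho a_i$ can then be chosen at will. Apply \eqref{eq:test} to a form $f$ of type $(3)$ and $(v_1,v_2)=(a_1,b_1)$. The derivative is $f(\rho a_1,[\rho a_2,\rho a_3])$, which is not identically zero.

Now let $D$ be essential. Rescale $b$ so that $r(Db)=[t,[s,t]]$, and choose $v_1,v_2\in V_\CC$ with $r(v_1)=s$ and $r(v_2)=t$. Put $v_3=b$. By Lemma \ref{lemma:invariants} there is an invariant polynomial of type $\nu$ of the form
\[
\textstyle P(S,T,B)=f(S,B)\prod_iQ_{m_i}(S,T),
\]
where $f$ has type $(c,c)$ or $(3,1,1)$ and the $m_i$ are the remaining parts of $\nu$. Let $\rho$ be $r$ followed by $s\mapsto S$, $t\mapsto T$. Since $\rho b=0$, the derivative in \eqref{eq:test} is
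\[
\textstyle f(S,[T,[S,T]])\prod_iQ_{m_i}(S,T)=f([S,T],[S,T])\prod_iQ_{m_i}(S,T).
\]
This is a product of nonzero polynomials in $S,T$, and hence nonzero.
\end{proof}

We now pass to the Poincar\'e duals of the spaces in Theorem \ref{thm:main}. So from here on $G$ stands for $H_c^\pt(F_n(X))_\lambda$ or for $H_c^{2n-k}(F_n(X))$ with $k\le n$.

\begin{corollary}\label{cor:sub}
In case {\rm (b)}, $G$ has $(N_3)_{(3)}$ as a subquotient in the sense of Lemma \ref{lemma:pieri}. In case {\rm (c)}, it has a subquotient $(N_k)_\nu$ on which every essential derivation acts nontrivially.
\end{corollary}
\begin{proof}
Case (b) is immediate from Lemma \ref{lemma:pieri}. Let $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ be as in (c). If $\lambda_2\ge2$, take $\nu=(\lambda_2,\lambda_2,\lambda_3,\dots)$. Otherwise $\lambda=(\lambda_1,1^j)$ with $\lambda_1\ge3$ and $j\ge2$, and we take $\nu=(3,1^j)$. For $G=H_c^{2n-k}(F_n(X))$ with $4\le k\le n$, take $\nu=(2,2,1^{k-4})$.
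\end{proof}

\subsection*{The action of a separating twist}
Let $\tau$ be the Dehn twist that conjugates $a_1$ and $b_1$ by their commutator and fixes the other generators of $\pi$. Its leading term $D\in\df_2$ is $\pm\ad[a_1,b_1]$ on $a_1,b_1$ and zero on the other basis vectors. Define $r$ by
\begin{equation}\label{eq:r}
a_1,b_2\mapsto s,\qquad b_1,a_2\mapsto t,\qquad a_i,b_i\mapsto0\quad(i\ge3),
\end{equation}
and put $b=b_1-a_2$. Then $r(b)=0$ and $r(Db)=\pm[t,[s,t]]$, so $D$ is essential.

The topological assertions of Theorem \ref{thm:main} now follow. In case (a) each cohomology group has a single weight, by Proposition \ref{prop:trivial} or Lemma \ref{lemma:low}, so $U_1$ acts trivially. In case (b) the same results show that $U_2$, and hence the Johnson kernel, acts trivially. Any other element of the Torelli group has nonzero image in $\Lambda$ and so acts nontrivially on $(N_3)_{(3)}$. In case (c), $\tau$ acts nontrivially by Corollary \ref{cor:sub}.

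\begin{remark}\label{rem:direct}
One can see without any model that $\tau$ acts nontrivially on $H^4(F_4(X))$. A loop in $X$ maps the cyclically ordered quadruples in $(S^1)^4$ to a cycle of $X^4$ relative to the fat diagonal $\Delta$. This defines an equivariant linear map $c:\QQ\pi\to H_4(X^4,\Delta)\cong H^4(F_4(X))$. Let $I$ be the augmentation ideal. Subdividing the circle shows that $c$ kills $I^5$ and takes $v_1v_2v_3v_4\in I^4/I^5$ to $\sum_{i\bmod 4}v_i\times v_{i+1}\times v_{i+2}\times v_{i+3}$ (compare \cite{moriyama,ls}).

For $w=(a_1-1)(a_2-1)$ we have $\tau w-w\equiv\pm[[a_1,b_1],a_1]a_2$ modulo $I^5$. The assignment \eqref{eq:r} is realized by a map from $X$ to $\Gamma=S^1\vee S^1$, and $H_1(\Gamma)^{\otimes4}$ embeds in $H_4(\Gamma^4,\Delta)$ because there $\Delta$ has dimension $3$. The image of $\tau c(w)-c(w)$ is the cyclic symmetrization of $\pm(2stst-tsst-sstt)$, which is nonzero.
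\end{remark}

\section{Complex structures and the splitting problem}

We now give $X$ a complex structure $C$. The Hodge structure on $V$ is defined by a homomorphism $\CC^\times\to\GSp(V_\RR)$. It therefore induces split Hodge structures on $\pf$, on the $\df_i$ and on $H_c^\pt(F_n(X))$, the last with the weight grading used above. We write $F_0$ for their Hodge filtrations. Our first task is to compare $F_0$ with the true Hodge filtration $F$.

Let $\mathcal A$ be the algebra of complex differential forms on $C$. Let $\alpha_i,\beta_i$ be the real harmonic forms dual to $a_i,b_i$, and put
\[
\textstyle\xi=\sum_i(\alpha_i\otimes a_i+\beta_i\otimes b_i)=\xi'+\xi'',\qquad
\xi'\in\mathcal A^{1,0}\otimes V^{-1,0},\quad\xi''\in\mathcal A^{0,1}\otimes V^{0,-1}.
\]
For $i\ge 2$ we define functions $u_i:C\to\pf_i^{-1,1-i}$ by $u_i(x)=0$ and
\begin{equation}\label{eq:u}
\bar\partial\partial u_2=-[\xi'',\xi']=-\tfrac12[\xi,\xi],\qquad
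\bar\partial\partial u_{i+1}=-[\xi'',\partial u_i].
\end{equation}
These equations have unique solutions because the right hand sides have integral zero: the first by the defining relation of $\pf$, the others by Stokes' theorem. They say that
\[
\eta=\xi+\partial u_2+\partial u_3+\cdots
\]
satisfies $d\eta+\frac12[\eta,\eta]=0$. Its holonomy $1+\int\eta+\int\eta\eta+\cdots$ defines an isomorphism $\mf_\CC\to\hat\pf_\CC$, which under our identification is an element $h\in U_1(\CC)$. Since $\eta$ lies in $F^0(\mathcal A^1\hat\otimes\pf)$, the description of the mixed Hodge structure on $\mf$ by iterated integrals \cite{hain87} shows that its Hodge filtration is $h^{-1}F_0$. Its weight filtration is the lower central series.

\begin{proposition}\label{prop:mhs}
The weight filtration of $H_c^\pt(F_n(C))$ is the one defined by the weight grading, and its Hodge filtration is $F=h^{-1}F_0$.
\end{proposition}
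\begin{proof}
The mixed Hodge structure on $\mf$ makes $K_n(M,L)$ a complex of inductive limits of mixed Hodge structures, whose cohomology has the stated filtrations. A bijective morphism of mixed Hodge structures is an isomorphism. So it is enough to show that the rational isomorphism \eqref{eq:model} maps these filtrations into those of Deligne.

The resolution behind \eqref{eq:model} consists of constant sheaves on smooth projective varieties and computes Deligne's mixed Hodge structure \cite{getzler}. Thus a cocycle of $K_n(\mathcal A,L)$ represents a class in $W_w$ if all its terms have form degree $\le w$, and a class in $F^p$ if all its terms have holomorphic degree $\ge p$.

A map from $M$ to an algebra of forms is the same as a flat $\mf$-valued connection form. The one that makes $M$ the minimal model has as its holonomy the tautological map $\pi\to\exp\mf$, and so has $h^{-1}(\eta)$. As piecewise smooth forms, the two therefore differ by a gauge transformation $e^v$, and the $e^{\varepsilon v}$ provide a homotopy between them. So over $\CC$ we may compute \eqref{eq:model} with $h^{-1}(\eta):M\to\mathcal A$. This map respects $F$ by construction. It respects $W$ because in $M$ the degree never exceeds the weight.
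\end{proof}

In view of Proposition \ref{prop:trivial} and Lemma \ref{lemma:low}, this completes the proof of case (a). For the other two cases, recall that being split over $\QQ$ or over $\RR$ passes to duals, Tate twists and subquotients. Indeed, it means that Deligne's functorial grading of $W$ is defined over that field.

\subsection*{The Ceresa class}
The leading term of $h$ lies in $\df_1\otimes\CC\subset\Hom(V,\pf_2)_\CC$. It is the difference between a rational splitting and a Hodge splitting of
\[
0\to\pf_2\to\mf/W_{-3}\mf\to V\to0,
\]
and so it represents the class of this extension. The theorem of Harris \cite{harris} and Pulte \cite{pulte} says that, up to a nonzero rational factor, this class is the image under $\wedge^3V\cong\df_1\subset\Hom(V,\pf_2)$ of the Abel--Jacobi invariant of $C-C^-$, with $C$ embedded in its jacobian by means of $x$. Let $\kappa\in\Lambda_\CC$ be the image of $h$. Since $\df_1$ is a direct summand of $\Hom(V,\pf_2)$, we find:
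\begin{equation}\label{eq:ceresa}
\text{the Ceresa class is torsion}\iff\kappa\in\Lambda+F_0^0\Lambda_\CC.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Both $U_2$ and the inner automorphisms act trivially on $G$. So $U_1$ acts through the vector group $\Lambda$, and $F=e^{-\kappa}F_0$. Suppose that $\kappa=\kappa'+\kappa''$ with $\kappa''\in F_0^0\Lambda_\CC$ and $\kappa'$ rational (resp.\ real). Then $F=e^{-\kappa'}F_0$, and so $G$ splits over $\QQ$ (resp.\ $\RR$). A real $\kappa'$ always exists because $\Lambda$ is a Hodge structure of weight $-1$. By \eqref{eq:ceresa}, a rational one exists if the Ceresa class is torsion.

Conversely, if $G$ splits over $\QQ$, then so does $N=(N_3)_{(3)}$. Then $F=\gamma F_0$ on $N$ for a rational automorphism $\gamma$ such that $\gamma-1$ lowers weights. As $\gamma^{-1}e^{-\kappa}$ preserves $F_0$, so does its component of weight $-1$. Hence the image of $\kappa$ in the weight $-1$ part of $\End(N)_\CC$ is the sum of a rational element and an element of $F_0^0$. By Proposition \ref{prop:detect}, $\Lambda$ embeds in $\End(N)$. This embedding is $\GSp(V)$-equivariant and so has an equivariant retraction, which is a morphism of Hodge structures. Applying it gives $\kappa\in\Lambda+F_0^0\Lambda_\CC$.
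\end{proof}

\subsection*{The real obstruction}
The real mixed Hodge structure is governed by $\chi:=\bar hh^{-1}$.

\begin{proposition}\label{prop:energy}
For every $C$ we have $\chi\in U_2(\CC)$, and its leading term $D\in\df_2\otimes\CC$ is of type $(-1,-1)$ and essential.
\end{proposition}
\begin{proof}
Put $u=u_2$. The form $[\xi,\xi]$ is real and the operator $\bar\partial\partial$ is imaginary, so $\bar u=-u$. The degree $2$ term of $\bar\eta$ is therefore $-\bar\partial u=\partial u-du$. Since $u(x)=0$, the gauge transform
\[
e^u\eta e^{-u}+e^ud(e^{-u})=\xi+(\partial u-du)+(\partial u_3+[u,\xi])+\cdots
\]
still has holonomy $h$. It agrees in degrees $\le2$ with $\bar\eta$, whose holonomy is $\bar h$. Both forms are flat, so their difference in degree $3$,
\[
\zeta=\bar\partial\bar u_3-\partial u_3-[u,\xi],
\]
is closed. Modulo degree $4$, their holonomies along a loop differ by the integral of $\zeta$. This shows that $\chi\in U_2(\CC)$ and that $Dv=\int_v\zeta$ for $v\in V_\CC$.

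Let $v^*$ be the harmonic form for which $\int_v\omega=\int_C\omega\wedge v^*$ for all closed $\omega$. The product of a harmonic $1$-form with a $\partial$-exact or $\bar\partial$-exact $1$-form has integral zero. Hence
\begin{equation}\label{eq:D}
Dv=-\int_C[u,\xi]\wedge v^*.
\end{equation}
If $v$ has type $(-1,0)$, then only $\xi'$ contributes, and if it has type $(0,-1)$, then only $\xi''$ does. Since $u$ takes values in $\pf_2^{-1,-1}$, it follows that $D$ has type $(-1,-1)$.

Let $r$ send $a_1$ to $s$, $a_2$ to $t$ and the other basis vectors to zero. Then $r(\xi)=\alpha_1\otimes s+\alpha_2\otimes t$ and $r(u)=\phi\,[s,t]$, where by \eqref{eq:u} the imaginary function $\phi$ satisfies $\partial\bar\partial\phi=\alpha_1\wedge\alpha_2$. We have $b_1^*=\pm\alpha_1$, so \eqref{eq:D} shows that $r(Db_1)$ equals $\pm[t,[s,t]]$ times
\[
\int_C\phi\,\alpha_1\wedge\alpha_2=\int_C\phi\,\partial\bar\partial\phi=\int_C\partial\phi\wedge\overline{\partial\phi}.
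\]
This vanishes only if $\phi$ is constant, that is, if $\alpha_1\wedge\alpha_2$ is identically zero. In that case the meromorphic function $\alpha_1^{1,0}/\alpha_2^{1,0}$ would be real valued, hence a real constant, which contradicts the linear independence of $\alpha_1$ and $\alpha_2$. As $r(b_1)=0$, we conclude that $D$ is essential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
By Corollary \ref{cor:sub}, $G$ has a subquotient $N=(N_k)_\nu$ on which the derivation $D$ of Proposition \ref{prop:energy} is nonzero. Suppose that $N$ splits over $\RR$. Then every class of type $(p,q)$ in $\operatorname{gr}^WN_\CC$ lifts to $W_{p+q}\cap F^p\cap\bar F^q$. Now $h$ induces the identity on $\operatorname{gr}^W$ and takes $(W,F,\bar F)$ to $(W,F_0,\chi^{-1}\bar F_0)$. So if $v\in N_\CC$ has type $(p,q)$ for the split structure, there is a $v'\in W_{p+q-1}$ with
\[
v+v'\in F_0^p,\qquad\chi(v+v')\in\bar F_0^q.
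\]
Neither of these two vectors has a component of type $(p-1,q-1)$. But modulo $W_{p+q-3}$ their difference is $Dv$, which is of that type. So $Dv=0$ for all $v$, a contradiction. Hence $N$ does not split over $\RR$, and neither does $G$.
\end{proof}

\begin{remark}
The assumption $g\ge2$ is necessary, for in genus $\le1$ the cohomology of $F_n(C)$ always splits over $\QQ$. In genus $1$, Proposition \ref{prop:mhs} holds with $\pf=V$ and $h=1$. In genus $0$ and for $n\ge3$ we have $F_n(C)\cong\operatorname{PGL}_2\times\mathcal M_{0,n}$, and each cohomology group of either factor is pure.

On the other hand, the failure to split survives puncturing. If $P\subset C$ is finite, then in the proof of Lemma \ref{lemma:pieri} we may take the disk to contain $P$, so that the cycles constructed there lie in $F_n(C\ssm P)$. It follows that for $g\ge2$ and $\lambda$ as in (c), $H^\pt(F_n(C\ssm P))_\lambda$ never splits over $\RR$. The same is true of $H^k(F_n(C\ssm P))$ for $4\le k\le n$.
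\end{remark}

\end{document}
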